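\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Pow}{\mathcal{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\suc}{suc}

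\title[Standardness is undecidable]{Standardness of finite algebras and
structures: undecidability and $\Pi^1_1$-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite structure is standard if the Boolean topological models of its
universal Horn theory are exactly the closed substructures of its powers. This
holds for the two element median algebra and fails for the two element bounded
poc set. We show that no algorithm recognizes standardness. For the structures
of natural duality theory, which may have partial operations, the property is
$\Pi^1_1$-complete, and therefore has no arithmetical characterization. For
finite algebras, both standardness and the first-order axiomatizability of the
generated topological quasivariety are undecidable. The lower bounds persist
when a finite basis of the universal Horn theory is supplied with the input.
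\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Stone duality dates from the 1930s and Priestley duality from 1970. The theory
of natural dualities \cite{ClarkDavey} later showed that their spaces, and those
of many other dualities, arise in one way. They are the closed substructures of
the powers of a finite discrete structure $\alg{M}$, and they form the
topological quasivariety $\Q_\tau(\alg{M})$. To work with such a duality one
needs axioms for this class. In the best case the universal Horn sentences true
in $\alg{M}$ suffice, once the topology is required to be Boolean. Clark, Davey,
Haviar, Pitkethly and Talukder \cite{CDHPT} call $\alg{M}$ \emph{standard} when
this happens.

Both outcomes occur in Teheux's account of the dualities for median algebras
\cite{Teheux}. The two element median algebra is standard, and this is why his
second duality applies to every Boolean topological median algebra. The two
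element bounded poc set is not, and the spaces of his first duality are subject
to Priestley's separation axiom. In that paper the dualities come from general
theorems whose hypotheses are checked on a finite object. One would like the
description of the topological side to be just as mechanical.

This is the \emph{standardness problem}, which asks which finite structures
are standard and whether an algorithm recognizes them \cite{CDHPT,CDFJ,CDJP}.
Clark, Davey, Freese and Jackson \cite{CDFJ} gave a sufficient condition for
algebras in terms of syntactic congruences. Clark, Davey, Jackson and Pitkethly
\cite{CDJP} developed methods for refuting standardness, and for refuting the
weaker property that $\Q_\tau(\alg{M})$ has some first-order axiomatization.
Complete answers are known for simple graphs \cite{Trotta} and for loop-free
hypergraphs \cite{HamJackson}. The result closest to ours is due to Nurakunov
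and Stronkowski \cite{NS}. Building on \cite{McKenzie,MooreDPSC}, they proved it
undecidable whether all Boolean topological members of a finitely generated
\emph{variety} are profinite. Their theorem concerns homomorphisms into
arbitrary finite members of the variety, whereas standardness concerns
homomorphisms into $\alg{M}$ itself. To our knowledge the decision problem for
$\Q_\tau(\alg{M})$ has remained open. We answer it negatively, both for
structures and for algebras.

Section~\ref{sec:prelim} fixes the vocabulary and prepares the constructions.
Section~\ref{sec:upper} shows that a failure of standardness is always witnessed
by a metrizable structure, which places the problem in the class $\Pi^1_1$
(Proposition~\ref{prop:upper}).

Section~\ref{sec:structures} proves that this bound is exact:
\emph{standardness of finite structures is $\Pi^1_1$-complete}
(Theorem~\ref{thm:complete}). It is thus as hard as the well-foundedness of
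computable trees. No criterion that quantifies only over finite structures,
terms, sentences and proofs can characterize it, however many quantifiers the
criterion has.

The structures used there have two partial operations. Section~\ref{sec:algebras}
gives a different construction with total operations only, and proves that
\emph{standardness and first-order axiomatizability are undecidable for finite
algebras} (Theorem~\ref{thm:algebras} and Corollary~\ref{cor:algebras}). In both
sections every structure that we build comes with an explicit finite basis for
its universal Horn theory. The difficulty therefore lies entirely in the passage
from discrete models to topological ones. Section~\ref{sec:conclusion} lists
what remains open, including the exact complexity of the problem for algebras.

\section{Boolean structures and standardness}\label{sec:prelim}

\subsection{Standard structures}

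A \emph{structure} is a nonempty set with finitely many total operations,
partial operations and relations. It is an \emph{algebra} if it has total
operations only. Morphisms preserve the relations, the domains and the
operations. An \emph{embedding} is an injective morphism that also reflects the
relations and the domains. A \emph{Boolean structure} carries in addition a
compact, Hausdorff and totally disconnected topology in which the relations and
domains are closed and the operations are continuous. A \emph{Boolean model} of
a set of sentences is a Boolean structure that satisfies them. We count the
assertion that a partial operation is defined as an atomic formula.

For a finite structure $\alg{M}$, with discrete version $\alg{M}_\tau$, put
\[
 \Q(\alg{M}) := \mathbb{ISP}^+(\alg{M}), \qquad
 \Q_\tau(\alg{M}) := \mathbb{IS}_c\mathbb{P}^+(\alg{M}_\tau).
\]
These are the isomorphic copies of the substructures, respectively the closed
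substructures, of the powers of $\alg{M}$ over nonempty index sets. Since
$\alg{M}$ is finite, $\Q(\alg{M})$ is the class of models of the universal Horn
sentences true in $\alg{M}$. A \emph{finite basis} for $\alg{M}$ is a finite set
of such sentences that axiomatizes $\Q(\alg{M})$.

Call a nonempty family of morphisms $\A \to \alg{M}$ \emph{separating} if it
separates points, and if every tuple outside a relation or a domain of $\A$ is
sent outside the corresponding set of $\alg{M}$ by some member. Then $\A \in
\Q(\alg{M})$ if and only if there is a separating family. A Boolean structure
lies in $\Q_\tau(\alg{M})$ if and only if there is a separating family of
continuous morphisms \cite[\S1.4]{ClarkDavey}.

\begin{definition}[\cite{CDHPT,CDJP}]
The finite structure $\alg{M}$ is \emph{standard} if every Boolean structure
whose underlying structure lies in $\Q(\alg{M})$ belongs to $\Q_\tau(\alg{M})$.
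The class $\Q_\tau(\alg{M})$ is \emph{first-order axiomatizable} if it is the
class of Boolean models of some set of first-order sentences.
\end{definition}

The first property implies the second.

\begin{example}
The two element median algebra is standard \cite[Proposition~3.7]{Teheux}. For
bounded poc sets, take Stralka's Boolean space with a closed order that is not a
Priestley space \cite{Stralka}. Form its disjoint union with its order dual, let
the involution exchange the two copies, and add two isolated bounds. The result
is a bounded poc set, so it embeds in a power of the two element one
\cite[Proposition~2.6]{Teheux}. No such embedding is continuous. Hence the two
element bounded poc set is not standard.
\end{example}

\subsection{Many-sorted structures}

It is easier to describe our examples with several sorts, all of them nonempty.
The definitions above apply sort by sort, and a classical construction
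\cite{Barr,Taylor} brings us back to one sort.

Let $\A$ have sorts $A_1, \dots, A_k$ and no relations. The structure
$\A^\times$ has universe $A_1 \times \dots \times A_k$. Writing coordinates as
superscripts, it has the operation $d(x_1, \dots, x_k) = (x_1^1, \dots,
x_k^k)$. For each total or partial operation $\omega$ from $A_{i_1} \times \dots
\times A_{i_n}$ to $A_j$, it also has an operation $\omega^\times(x_1, \dots,
x_n, y)$. This replaces the $j$th coordinate of $y$ by $\omega(x_1^{i_1}, \dots,
x_n^{i_n})$, and is defined when the latter is. If all operations of $\A$ are
total, then $\A^\times$ is an algebra.

\begin{lemma}\label{lem:sorts}
Let $\alg{M}$ be a finite many-sorted structure without relations.
\begin{enumerate}
\item We have $\A \in \Q(\alg{M})$ if and only if $\A^\times \in
\Q(\alg{M}^\times)$, and likewise for $\Q_\tau$.
\item The structure $\alg{M}$ is standard if and only if $\alg{M}^\times$ is.
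\item A finite basis for $\alg{M}^\times$ can be computed from one for $\alg{M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A map commutes with $d$ exactly when it is a product of maps between the sorts.
So the (continuous) morphisms $\A^\times \to \alg{M}^\times$ correspond to the
(continuous) morphisms $\A \to \alg{M}$, which gives (1).

Consider a structure satisfying $d(x, \dots, x) = x$ and
\[
 d\bigl(d(x_{11}, \dots, x_{1k}), \dots, d(x_{k1}, \dots, x_{kk})\bigr)
 = d(x_{11}, \dots, x_{kk}),
\]
and fix an element $o$. The $k$ maps $x \mapsto d(o, \dots, x, \dots, o)$ are
retractions. Together they give a bijection onto the product of their images,
with inverse $d$. In a Boolean structure the images are closed and the bijection
is a homeomorphism. Two elements $x$ and $y$ have the same $i$th coordinate if
and only if $d(x, \dots, y, \dots, x) = x$, with $y$ in position $i$. Using this
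equation, finitely many universal Horn sentences say that each $\omega^\times$
has the form prescribed above. The (Boolean) models of all these sentences are,
up to isomorphism, the structures $\A^\times$. Thus (2) follows from (1). For
(3), add the sentences of a basis for $\alg{M}$, with equality in the $i$th sort
read as equality of $i$th coordinates.
\end{proof}

\subsection{The Boolean sort}

Each of our examples $\alg{M}$ has a sort $B = \{0,1\}$ carrying the operations
of a Boolean algebra. If $S$ is a sort of $\alg{M}$, we write $S_\A$ for the
corresponding sort of a structure $\A$ of the same type.

To \emph{observe} a map $\ell$ from a sort $S$ to a finite set $O$ is to add, for
every $a \in O$, the characteristic function $\ell_a \colon S \to B$ of
$\ell^{-1}(a)$ as an operation. The elements $\ell_a(x)$ are the
\emph{observations} of $x$. A sort is \emph{visible} if its identity map is
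observed, and $B$ is always taken to be visible. A total or partial operation
with values in a visible sort is \emph{pointwise} if its definedness and its
value depend only on the observations of its arguments.

Let $\Sigma_0$ be a finite set of universal Horn sentences expressing the
following facts about $\alg{M}$. The sort $B$ is a Boolean algebra with $0 \neq
1$. For each observed map $\ell$, the elements $\ell_a(x)$ are disjoint and have
join $1$. An element of a visible sort is determined by its observations, and
those of $x \in B$ are $x$ and its complement. Finally, for each pointwise
operation, definedness is equivalent to a Boolean equation in the observations
of the arguments, and the observations of the value are Boolean terms in them.
These equations and terms are read off from the tables of $\alg{M}$.

\begin{lemma}\label{lem:points}
Let $\A$ be a Boolean model of $\Sigma_0$. There is a nonempty set $X$ such that
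$B_\A \cong \{0,1\}^X$ algebraically and topologically. Every observed map $\ell
\colon S \to O$ induces a continuous map $\ell \colon S_\A \to O^X$. In this way
a visible sort $S_\A$ is identified with a closed subset of $S^X$. A pointwise
operation is defined in $\A$ exactly when it is defined at every $p \in X$, and
it is then computed coordinatewise.
\end{lemma}
\begin{proof}
Let $X$ be the set of continuous Boolean homomorphisms $B_\A \to \{0,1\}$. The
median $m(x,y,z) = (x \wedge y) \vee (x \wedge z) \vee (y \wedge z)$ makes
$B_\A$ a Boolean topological median algebra. By \cite[Corollary~3.8]{Teheux},
for every $x \neq 0$ some continuous median homomorphism $p \colon B_\A \to
\{0,1\}$ satisfies $p(0) = 0$ and $p(x) = 1$. From $x = m(0,x,1)$ we get $p(1) =
1$. Since meet and join are $m(0,-,-)$ and $m(1,-,-)$, it follows that $p \in
X$. Hence evaluation embeds $B_\A$ as a closed subalgebra of $\{0,1\}^X$. The
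image is dense, because finitely many distinct Boolean homomorphisms take any
prescribed values at a suitable element. This proves the first assertion.
Define $\ell(x)(p)$ as the unique $a$ with $p(\ell_a(x)) = 1$. The other
assertions then restate $\Sigma_0$.
\end{proof}

We call the elements of $X$ the \emph{points} of $\A$, and identify $B_\A$ with
$\Pow(X)$. The next remark will give local finiteness.

\begin{lemma}\label{lem:finite}
Let $\A$ be any model of $\Sigma_0$ and let $B'$ be a finite subalgebra of
$B_\A$. Only finitely many elements of visible sorts have all their observations
in $B'$. A pointwise operation whose arguments have their observations in $B'$
returns such an element whenever it is defined.
\end{lemma}
\begin{proof}
These elements are determined by their observations, and the observations of the
value are Boolean terms in those of the arguments.
\end{proof}

\section{An upper bound}\label{sec:upper}

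A set of natural numbers is $\Pi^1_1$ if it is defined by one universal
quantifier over $\N^\N$ followed by an arithmetical condition. It is
\emph{$\Pi^1_1$-complete} if, moreover, every $\Pi^1_1$ set is many-one
reducible to it \cite[Chapter~16]{Rogers}. Finite structures are coded by their
tables. To bound the complexity of standardness we replace arbitrary Boolean
structures by inverse sequences of finite ones, a tool used in \cite{CDJP} to
build counterexamples.

\begin{proposition}\label{prop:upper}
The set of standard finite structures is $\Pi^1_1$.
\end{proposition}
\begin{proof}
Fix $\alg{M}$. We work in the relational language with symbols for equality, for
the relations of $\alg{M}$, for the graphs of its operations, for the domains of
its partial operations, and for the empty nullary relation. A \emph{tower} is an
inverse sequence $\A_0 \leftarrow \A_1 \leftarrow \cdots$ of finite nonempty
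structures of this language, subject to two requirements. The bonding maps are
onto and send each relation onto the corresponding one. In each $\A_n$, the
graph of an operation projects onto its domain, which for a total operation is
the set of all tuples. We claim that $\alg{M}$ is not standard if and only if
some tower satisfies the following conditions.
\begin{enumerate}
\item[(a)] For every sentence $\forall \mathbf{x}\,(\alpha_1 \wedge \dots \wedge
\alpha_k \to \alpha_0)$ true in $\alg{M}$, with the $\alpha_i$ atomic, and for
every $n$, there is $n' \geq n$ such that every tuple of $\A_{n'}$ satisfying
the premises has an image in $\A_n$ satisfying $\alpha_0$.
\item[(b)] There are a symbol $r$ and a tuple $\mathbf{a}$ of $\A_0$ outside $r$
such that, for every $n$, some tuple of $\A_n$ above $\mathbf{a}$ is sent into
$r$ by all homomorphisms $\A_n \to \alg{M}$.
\end{enumerate}
Towers are coded by elements of $\N^\N$ and all these conditions are
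arithmetical in the code, so the claim proves the proposition.

Let $\A$ be the limit of such a tower. Its relations are closed and project onto
those of each $\A_n$, and by compactness its graphs project onto its domains. By
(a) it satisfies every universal Horn sentence of the relational language that
holds in $\alg{M}$. These include the sentences saying that graphs are
single-valued. A map with closed graph between compact Hausdorff spaces is
continuous, so $\A$ is a Boolean structure, and it lies in $\Q(\alg{M})$. The
tuples described in (b) form an inverse sequence of finite nonempty sets, which
has a thread. This thread lies outside $r$. Every continuous morphism $\A \to
\alg{M}$ factors through a homomorphism $\A_n \to \alg{M}$, and so sends the
thread into $r$. Hence $\A \notin \Q_\tau(\alg{M})$.

Conversely, let $\A$ be a Boolean structure in $\Q(\alg{M})$ but not in
$\Q_\tau(\alg{M})$. For some $r$, a tuple outside $r$ is sent into $r$ by all
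continuous morphisms. For a finite clopen partition $P$, give $\A/P$ the images
of the relations. As $r$ is closed, we can choose $P_0$ so that the image of our
tuple in $\A/P_0$ lies outside $r$.

Given a sentence as in (a) and a partition $P$, consider for each refinement
$P'$ the tuples of $\A$ whose image in $\A/P'$ satisfies the premises and whose
image in $\A/P$ fails the conclusion. These sets are closed and form a
down-directed family. A tuple common to all of them would refute the sentence in
$\A$, since the relations are closed. So the set is empty for all sufficiently
fine $P'$. Enumerate the sentences, and choose $P_{n+1}$ refining $P_n$ and fine
enough for $P_n$ and the first $n$ sentences. The tower $(\A/P_n)_n$ satisfies
(a) and (b).
\end{proof}

\section{Standardness of finite structures}\label{sec:structures}

The Boolean models in this section contain a directed graph, and they have
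enough continuous morphisms exactly when a certain cut of this graph can be
chosen clopen. The operations search the points of the model for an infinite
sequence that behaves like the tape of a Turing machine. If there is none, the
search produces an element that unlocks a clopen cut. If there is one, a halting
computation on that tape provides the cut. The use of a recurrence condition to
reach the analytical hierarchy follows Harel \cite{Harel}.

\subsection{Oracle machines as closed graphs}

Let $T$ be a deterministic Turing machine with a one-way infinite tape. The tape
has an initially blank work track and a read-only track holding an
\emph{oracle} $\alpha \in \{0,1\}^\N$. We assume throughout that, on every
oracle, either $T$ halts or its head visits arbitrarily distant cells. An oracle
is \emph{recurrent} if it contains infinitely many ones.

We write a configuration as a sequence $c \in \Gamma^\N$ over a finite alphabet.
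The symbol $c_0$ is an end marker $\#$, which the head never visits. Each other
$c_i$ records an oracle bit, a work symbol and, if the head is there, the state.
Initially the head is on cell $1$. There is a partial map $\varphi \colon
\Gamma^3 \to \Gamma$, undefined when the middle cell holds a halted head, such
that the successor $c'$ of a non-halted configuration $c$ is given by $c'_0 =
\#$ and $c'_{i+1} = \varphi(c_i, c_{i+1}, c_{i+2})$. Let $\Gamma_0$ be the set
of symbols without the head, including $\#$.

Put $\Lambda := \Gamma^2 \cup \{s,t\}$, with two new symbols $s$ and $t$. For $c
\in \Gamma^\N$ let $\hat{c} \in \Lambda^\N$ be the sequence of pairs $(c_i,
c_{i+1})$. Let $\Theta \subseteq \Gamma^2$ be the set of pairs of consecutive
symbols of initial configurations. Let $\Theta_0$ consist of its pairs that
begin with $\#$, and $\Theta_1$ of those whose second symbol has oracle bit $1$.

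For $\theta, \theta' \in \Theta$ we define a relation $C_{\theta\theta'}
\subseteq \Lambda^2 \times \Lambda^2$. It is empty unless the second symbol of
$\theta$ is the first symbol of $\theta'$. In that case it consists of the pairs
$((x,y),(x',y'))$ of the following three kinds:
\begin{enumerate}
\item[(i)] $x = x' = s$, $y = \theta$ and $y' = \theta'$;
\item[(ii)] $x = (c_0,c_1)$, $x' = (c_1,c_2)$, $y = (d_0,d_1)$ and $y' =
(d_1,d_2)$, where $d_1 = \varphi(c_0,c_1,c_2)$, and $d_0 = \#$ if $\theta \in
\Theta_0$;
\item[(iii)] $x, x' \in \Gamma_0^2$ and $y = y' = t$.
\end{enumerate}
Given an oracle $\alpha$ with initial configuration $c$, put $\theta^\alpha :=
\hat{c}$. Let $E_\alpha$ be the closed relation on $\Lambda^\N$ formed by the
pairs $(x,y)$ such that
\[
 \bigl((x_i,y_i),(x_{i+1},y_{i+1})\bigr) \in
 C_{\theta^\alpha_i \theta^\alpha_{i+1}} \qquad \text{for all } i \in \N.
\]

In a directed graph with a distinguished entrance and exit, a \emph{barrier} is
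a set of vertices that contains the entrance, omits the exit and is closed under
successors. The entrance and exit of $(\Lambda^\N, E_\alpha)$ are the constant
sequences $\bar{s}$ and $\bar{t}$.

\begin{lemma}\label{lem:barrier}
The graph $(\Lambda^\N, E_\alpha)$ has a barrier. It has a clopen barrier if and
only if $T$ halts on $\alpha$.
\end{lemma}
\begin{proof}
The kind of a pair can be read from either of its two components, so an edge has
the same kind at every $i$. The only successor of $\bar{s}$ is therefore
$\theta^\alpha$. If $c$ is a configuration, it contains the head, so every edge
leaving $\hat{c}$ has kind (ii). Thus the only successor of $\hat{c}$ is the
code of the next configuration, and there is none if $c$ is halted. The vertices
reachable from $\bar{s}$ are $\bar{s}$ and the codes of the configurations of
the run, and they form a barrier.

Suppose that $T$ does not halt. Configurations of the run whose head positions
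tend to infinity have a cluster point $c \in \Gamma_0^\N$. A closed barrier
would contain $\hat{c}$, and hence its successor $\bar{t}$, which is impossible.

Suppose that $T$ halts, and let $\bar{s} = z_0, z_1, \dots, z_m$ be the reachable
vertices in order. The set of predecessors of a closed set is closed, by
compactness. So $z_m$ has a clopen neighbourhood $U_m$ in which no vertex has a
successor. Going backwards, each $z_j$ has a clopen neighbourhood $U_j$ all of
whose successors lie in $U_{j+1}$. At each stage we can choose the neighbourhood
to omit $\bar{t}$. Then $U_0 \cup \dots \cup U_m$ is a clopen barrier.
\end{proof}

\subsection{The structure attached to a machine}

The structure $\alg{M}_T$ has the five sorts
\begin{gather*}
 B = \{0,1\}, \qquad V = \Lambda \times \{0,1\} \times \{0,1\}, \qquad
 E = \{(v,v') \in V^2 \mid v_2 \leq v'_2\},\\
 L = \Pow(\Theta) \times \Pow(\Theta), \qquad D = \Pow(\Theta),
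\end{gather*}
where $v_2$ is the second coordinate of $v$. The sorts $L$ and $D$ are visible.
We also observe the first coordinate $\ell \colon V \to \Lambda$, called the
\emph{label}, and the map $\ell \colon E \to \Lambda^2$ that sends $(v,v')$ to
$(\ell(v), \ell(v'))$. The remaining operations are as follows.
\begin{enumerate}
\item[(O1)] The constants $\vin = (s,1,0)$ and $\vout = (t,0,0)$ of sort $V$, and
the two projections $\partial_0, \partial_1 \colon E \to V$.
\item[(O2)] On $L$, the constants $(\emptyset,\emptyset)$ and $(\Theta,\Theta)$,
componentwise union and intersection, and the \emph{weakening} $L \times
B^\Theta \times B^\Theta \to L$ that sends $((Y,Y'),P,P')$ to $(Y \cap P, Y'
\cup P')$.
\item[(O3)] For all $\theta, \theta' \in \Theta$ and all $u, u' \in \Lambda^2$ with
$(u,u') \notin C_{\theta\theta'}$, an operation $E \to L$. It sends $\varepsilon$
to $(Y,Y')$, where $Y = \{\theta\}$ if $\ell(\varepsilon) = u$ and $Y =
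\emptyset$ otherwise, while $Y' = \Theta \setminus \{\theta'\}$ if
$\ell(\varepsilon) = u'$ and $Y' = \Theta$ otherwise.
\item[(O4)] The constant $\emptyset$ of sort $D$, and the partial operation
$\delta \colon D \times L \to D$ with $\delta(K,(Y,Y')) = Y$, defined when $Y'
\subseteq K \cup (Y \setminus \Theta_1)$.
\item[(O5)] The partial operation $\rho \colon D \times V \to B$ with $\rho(K,v)
= v_2$, defined when $\Theta_0 \subseteq K$.
\end{enumerate}
The operations (O2)--(O4) are pointwise, but $\rho$ is not.

The condition $\Theta_0 \subseteq K$ is a Boolean equation in the observations
of $K$. In any model of $\Sigma_0$, we call an element of sort $D$ that
satisfies this equation a \emph{key}. Let $\Sigma_T$ consist of $\Sigma_0$ and
the following universal Horn conditions, which hold in $\alg{M}_T$.
\begin{enumerate}
\item[(S1)] The labels of $\vin$ and $\vout$ are $s$ and $t$. An element
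$\varepsilon$ of sort $E$ is determined by $\partial_0\varepsilon$ and
$\partial_1\varepsilon$, and $\ell(\varepsilon) = (\ell(\partial_0\varepsilon),
\ell(\partial_1\varepsilon))$.
\item[(S2)] The element $\rho(K,v)$ is defined exactly when $K$ is a key, and it
does not depend on the choice of the key.
\item[(S3)] If $K$ is a key, then $\rho(K,\vin) = 1$, $\rho(K,\vout) = 0$ and
$\rho(K,\partial_0\varepsilon) \leq \rho(K,\partial_1\varepsilon)$.
\end{enumerate}
A model $\A$ of $\Sigma_T$ thus contains a directed graph $(V_\A, E_\A)$ with
entrance $\vin$ and exit $\vout$.

\begin{lemma}\label{lem:member}
Let $\A$ be a Boolean model of $\Sigma_T$. If $\A$ has a key or a barrier, then
$\A \in \Q(\alg{M}_T)$. Moreover, $\A \in \Q_\tau(\alg{M}_T)$ if and only if $\A$
has a key or a clopen barrier.
\end{lemma}
\begin{proof}
For a continuous morphism $h \colon \A \to \alg{M}_T$, the vertices $v$ with
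$h(v)_2 = 1$ form a clopen barrier. This proves one implication.

For the others, let $p$ be a point. If there is a key $K$, put $\beta_p(v) :=
\rho(K,v)(p)$, which by (S3) is the characteristic function of a clopen barrier.
Otherwise let $\beta_p$ be the characteristic function of the given barrier. Let
$\nu \colon V_\A \to \{0,1\}$ be continuous and vanish at $\vin$ and $\vout$.
Define $h$ as evaluation at $p$ on the visible sorts, and put
\[
 h(v) := \bigl(\ell(v)(p), \beta_p(v), \nu(v)\bigr), \qquad
 h(\varepsilon) := \bigl(h(\partial_0\varepsilon), h(\partial_1\varepsilon)\bigr).
\]
The map $h$ preserves the observations and (O1) by (S1), the operations
(O2)--(O4) by Lemma~\ref{lem:points}, and $\rho$ by (S2). It is continuous if
$\beta_p$ is.

These morphisms form a separating family. Varying $p$ separates the visible
sorts and detects every tuple outside the domain of $\delta$ or of $\rho$. The
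vertices $\vin$ and $\vout$ are separated by $\beta_p$, any other two vertices by
a suitable $\nu$, and edges by their ends.
\end{proof}

\subsection{Keys and recurrent paths}

Let $\A$ be a Boolean model of $\Sigma_T$ with set of points $X$. We call the
elements of $N := X \times \Theta$ \emph{nodes}, and put $N_i := X \times
\Theta_i$ for $i = 0,1$. By Lemma~\ref{lem:points}, the sorts $D_\A$ and $L_\A$
are closed subsets of $\Pow(N)$ and $\Pow(N)^2$, and the keys are the members of
$D_\A$ that contain $N_0$. Define
\begin{equation}\label{eq:arrow}
 (p,\theta) \to (q,\theta') \quad\text{if}\quad
 \bigl(\ell(\varepsilon)(p), \ell(\varepsilon)(q)\bigr) \in C_{\theta\theta'}
 \text{ for all } \varepsilon \in E_\A,
\end{equation}
and let $\suc(Y)$ be the set of successors of the nodes of $Y$. A
\emph{recurrent path} is an infinite path of nodes that starts in $N_0$ and
visits $N_1$ infinitely often. Nodes may repeat.

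\begin{lemma}\label{lem:key}
A Boolean model $\A$ of $\Sigma_T$ has a key or a recurrent path.
\end{lemma}
\begin{proof}
We first show that $L_\A$ contains every pair $(Y,Y')$ with $\suc(Y) \subseteq
Y'$. As a closed bounded sublattice of $\Pow(N)^2$, it is closed under arbitrary
unions and intersections. Suppose that $\mu \not\to \mu'$. Applying the
appropriate operation (O3) to an edge that violates \eqref{eq:arrow}, we obtain a
member of $L_\A$ whose first component contains $\mu$ and whose second component
omits $\mu'$. Intersecting over all such $\mu'$ gives a member whose first
component contains $\mu$ and whose second is contained in $\suc(\{\mu\})$. Take
the union of these members over $\mu \in Y$, and weaken it to $(Y,Y')$.

For $K \subseteq N$, let $\Phi(K)$ be the largest set $Y$ such that
\begin{equation}\label{eq:phi}
 \suc(Y) \subseteq K \cup (Y \setminus N_1).
\end{equation}
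It exists because a union of such sets is again one, and $\Phi$ is monotone. If
$K \in D_\A$, then $\delta$ is defined at $K$ and the member $(\Phi(K), K \cup
(\Phi(K) \setminus N_1))$ of $L_\A$, so that $\Phi(K) \in D_\A$. The set $D_\A$
also contains $\emptyset$ and, being closed, the union of each chain of its
members. By transfinite induction it contains the least fixed point $K^*$ of
$\Phi$.

Let $\mu \notin K^*$. We claim that a path of positive length leads from $\mu$ to
$N_1 \setminus K^*$. Let $Y$ consist of $\mu$ and the nodes reachable from it by
paths that avoid $K^*$. If the claim were false, then $Y$ would satisfy
\eqref{eq:phi} for $K^*$, giving $\mu \in \Phi(K^*) = K^*$.

If $K^*$ is not a key, we start from a node of $N_0 \setminus K^*$ and apply the
claim repeatedly. This yields a recurrent path.
\end{proof}

\begin{lemma}\label{lem:pullback}
If a Boolean model $\A$ of $\Sigma_T$ has no key, then there are a recurrent
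oracle $\alpha$ and a continuous graph homomorphism $(V_\A, E_\A) \to
(\Lambda^\N, E_\alpha)$ that preserves the entrance and the exit.
\end{lemma}
\begin{proof}
Let $(p_i,\theta_i)_{i \in \N}$ be a recurrent path. Since $E_\A$ is nonempty, so
is each $C_{\theta_i\theta_{i+1}}$, and consecutive pairs $\theta_i$ overlap. As
$\theta_0$ begins with $\#$, we have $(\theta_i)_i = \theta^\alpha$ for an oracle
$\alpha$. This oracle is recurrent because infinitely many $\theta_i$ lie in
$\Theta_1$. By \eqref{eq:arrow} and (S1), the map $v \mapsto (\ell(v)(p_i))_i$
has the required properties.
\end{proof}

\begin{proposition}\label{prop:reduction}
The set $\Sigma_T$ is a finite basis for $\alg{M}_T$. The structure $\alg{M}_T$
is standard if and only if $T$ halts on every recurrent oracle.
\end{proposition}
\begin{proof}
\textit{Finite basis.} Take finitely many elements of a model of $\Sigma_T$,
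including an edge. Add the ends of these edges and the vertices $\vin$ and
$\vout$. Let $B'$ be generated by the observations of all these elements and by
the values $\rho(K,v)$ at these vertices, of which there is at most one for each
$v$. Add the elements of visible sorts whose observations lie in $B'$. By
Lemma~\ref{lem:finite} we obtain a finite substructure. With the discrete
topology it is a Boolean model of $\Sigma_T$. Barriers pull back along the
homomorphism of Lemma~\ref{lem:pullback}, so by Lemma~\ref{lem:barrier} this
substructure has a key or a barrier. It lies in $\Q(\alg{M}_T)$ by
Lemma~\ref{lem:member}. Since this class is universal, it contains the whole
model.

\textit{The halting case.} Suppose that $T$ halts on every recurrent oracle. By
Lemmas~\ref{lem:pullback} and~\ref{lem:barrier}, every Boolean model of
$\Sigma_T$ has a key or a clopen barrier. So $\alg{M}_T$ is standard by
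Lemma~\ref{lem:member}.

\textit{The non-halting case.} Suppose that $T$ runs forever on a recurrent
oracle $\alpha$. We build a Boolean model $\A$ with $X = \N$. Let $B_\A =
\Pow(\N)$, let $V_\A = \Lambda^\N$ with each vertex as its own label, and let
$E_\A = E_\alpha$, $\vin = \bar{s}$ and $\vout = \bar{t}$. Define $\to$ by
\eqref{eq:arrow}. By the definition of $E_\alpha$, the nodes $\mu_i = (i,
\theta^\alpha_i)$ form a recurrent path. Put
\[
 L_\A := \{(Y,Y') \mid \suc(Y) \subseteq Y'\}, \qquad
 D_\A := \{K \subseteq N \mid \mu_i \notin K \text{ for all } i\}.
\]
Both sets are closed, and $L_\A$ is closed under (O2). An operation (O3) sends
$\varepsilon$ to a pair $(Y,Y')$ such that $\varepsilon$ violates
\eqref{eq:arrow} for every node in $Y$ and every node outside $Y'$. So this pair
lies in $L_\A$.

Suppose that $\delta(K,(Y,Y'))$ is defined at every point, with $K \in D_\A$ and
$(Y,Y') \in L_\A$. Then \eqref{eq:phi} holds. If some $\mu_i$ were in $Y$, all
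later $\mu_j$ would be in $Y \setminus N_1$, contrary to recurrence. Hence $Y \in
D_\A$. There is no key, because $\mu_0 \in N_0$, and we give $\rho$ the empty
domain.

We have obtained a Boolean model of $\Sigma_T$. By Lemma~\ref{lem:barrier} it has
a barrier but no clopen one. By Lemma~\ref{lem:member} it lies in
$\Q(\alg{M}_T)$ but not in $\Q_\tau(\alg{M}_T)$.
\end{proof}

\begin{theorem}\label{thm:complete}
The set of standard finite structures is $\Pi^1_1$-complete. Hardness holds
already for one-sorted structures with no relations and two partial operations,
given together with a finite basis.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Let $P$ be a $\Pi^1_1$ set. By
Kleene's normal form theorem, there is a uniformly computable sequence of trees
$\mathcal{T}_e \subseteq \N^{<\N}$ such that $e \in P$ if and only if
$\mathcal{T}_e$ has no infinite branch \cite[Chapter~16]{Rogers}. Let $T_e$ read
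its oracle as $0^{n_0}1\,0^{n_1}1\cdots$ and halt as soon as it finds that $(n_0,
\dots, n_k) \notin \mathcal{T}_e$. If it does not halt, then it reads the whole
oracle, as our standing assumption requires. Recurrent oracles correspond in
this way to the elements of $\N^\N$. So $T_e$ halts on all of them if and only if
$e \in P$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:sorts}, the
computable map $e \mapsto (\alg{M}_{T_e})^\times$ is the required reduction, and
a finite basis is computed along with it.
\end{proof}

\section{Standardness of finite algebras}\label{sec:algebras}

A partial operation can be defined only when a condition holds at all points at
once, and the preceding section depends on this. With total operations we use an
equation between two terms for the same purpose. Its solution set is closed. We
arrange that it provides a closed subspace of a vector space, and thereby a
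continuous linear form. This form plays the role of the clopen barrier.

\subsection{Counter machines in finite powers}

In this section $T$ is a deterministic machine with two counters, a finite set
$Q$ of states and an initial state $q_0$. Each state either halts or carries one
instruction. The instruction $\mathrm{inc}(i,q')$ adds one to counter $i$ and
moves to $q'$. The instruction $\mathrm{dec}(i,q',q'')$ subtracts one from
counter $i$ and moves to $q'$ if that counter is positive, and moves to $q''$
otherwise. We call $T$ \emph{bounded} if its counters stay bounded in the run
from $(q_0,0,0)$. Boundedness is undecidable. Indeed, an unbounded machine does
not halt, and a bounded one can be simulated until it halts or repeats a
configuration. A test for boundedness would therefore decide halting, contrary
to Minsky's theorem \cite{Minsky}.

Let $J$ consist of the symbols $\bot, w_0, w_1, h_0, h_1, h_2$ and the symbols
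$[q;u,c_1,c_2]$ with $q \in Q$, $u, c_1, c_2 \in \{0,1\}$ and $c_1, c_2 \leq u$.
We define the following maps into $J$. Each takes the value $\bot$ in all cases
that are not listed.
\begin{itemize}
\item For $u \in \{0,1\}$, let $\init(u) = [q_0;u,0,0]$.
\item For $i = 1,2$, let $\fin_i([q;u,c_1,c_2]) = w_u$ if $c_i = u$.
\item Let $\zero([q;u,c_1,c_2]) = [q'';u,c_1,c_2]$ if $q$ carries
$\mathrm{dec}(i,q',q'')$ and $c_i = 0$.
\item For $l \in \{0,1,2\}$, let $\step([q;u,c_1,c_2], w_{u'}, l) =
[q';u,c'_1,c'_2]$ under the following conditions. The state $q$ carries
$\mathrm{inc}(i,q')$ or $\mathrm{dec}(i,q',q'')$. The integer $r = u - u'$ is $0$,
or else $r = 1$ and $l = 1$. The integer $c'_i$, defined as $c_i + r$ for an
increment and as $c_i - r$ for a decrement, satisfies $0 \leq c'_i \leq u$. The
other counter entry is unchanged.
\item Let $\min(h_i,h_j) = h_{\min(i,j)}$.
\end{itemize}

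These maps act coordinatewise on powers. For sets $C_1, C_2 \subseteq U
\subseteq X$, we write $w_U$ and $[q;U,C_1,C_2]$ for the elements of $J^X$ given
by the characteristic functions. The \emph{support} of $g \in \{0,1,2\}^X$ is
$g^{-1}(1)$. Given $\mathcal{G} \subseteq \{0,1,2\}^X$, a subset of $J^X$ is
\emph{$\mathcal{G}$-stable} if it contains $\init(U)$ for every $U \subseteq X$
and is closed under $\fin_1$, $\fin_2$, $\zero$ and the maps $\step(-,-,g)$ with
$g \in \mathcal{G}$.

Running a machine inside the powers of a finite algebra is McKenzie's method
\cite{McKenzie}, and counters are stored as numbers of coordinates in
\cite{MooreDegree}. A coordinatewise operation cannot test that a set is
nonempty, so it cannot check that a step really changes a counter. The second
argument of $\step$ deals with this. An idle step in the computation of $w_U$
needs the element $w_U$ itself.

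\begin{lemma}\label{lem:counter}
Let $X$ be finite and nonempty, and let $\mathcal{G} \subseteq \{0,1,2\}^X$.
\begin{enumerate}
\item If $T$ is unbounded and the supports of the members of $\mathcal{G}$ cover
$X$, then every $\mathcal{G}$-stable set contains $w_X$.
\item Suppose that the counters of $T$ remain smaller than $|X|$ and that each
support has at most one element. Let $W \subseteq J^X$ consist of the elements
that take the value $\bot$, the elements $w_U$ and $[q;U,C_1,C_2]$ with $U \neq
X$, and the elements $[q;X,C_1,C_2]$ such that $(q,|C_1|,|C_2|)$ occurs in the
run. Then $W$ is $\mathcal{G}$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on $|U|$ that a stable set contains $w_U$. Follow the
run until a counter first equals $|U|$. We claim that for each configuration
$(q,n_1,n_2)$ met, the set contains some $[q;U,C_1,C_2]$ with $|C_i| = n_i$. The
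first one is $\init(U)$, and $\zero$ performs the steps that find a counter
empty. For an increment of counter $i$ choose $p \in U \setminus C_i$, which is
possible as $n_i < |U|$. For a decrement choose $p \in C_i$. Take $g \in
\mathcal{G}$ with $g(p) = 1$, and apply $\step(-, w_{U \setminus \{p\}}, g)$,
whose second argument is available by induction. This proves the claim. At the
end $C_i = U$ for some $i$, and $\fin_i$ returns $w_U$.

(2) Each $\init(U)$ lies in $W$. Apply one of the other maps to elements of $W$,
and suppose that the result does not take the value $\bot$. The first argument
is then some $[q;U,C_1,C_2]$. If $U \neq X$, the result lies in $W$. Let $U = X$.
The map is not $\fin_i$, since $|C_i| < |X|$. If it is $\zero$, then the tested
counter is empty and the result represents the next configuration. If it is
$\step$, the second argument is $w_{U'}$ with $U' \neq X$. The set $X \setminus
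U'$ is nonempty and lies in a support, so it is a singleton. Exactly one element
is thus added to $C_i$ or removed from it, as the instruction demands. The
result again represents the next configuration.
\end{proof}

\subsection{The algebra attached to a machine}

The many-sorted algebra $\alg{N}_T$ has the sorts
\[
 B = \{0,1\}, \quad J, \quad V = \F_2^3, \quad G = \{0,1,2\} \times \F_2, \quad
 Z = (J \times B \times V) \times \{0,1\}.
\]
The sort $J$ is visible, and the first coordinate $\ell \colon G \to \{0,1,2\}$
is observed. We include the pointwise operations $\init$, $\fin_1$, $\fin_2$,
$\zero$ and $\min$, the operation $(x,x',g) \mapsto \step(x,x',\ell(g))$, and the
operation $\eta \colon G \to J$ with $\eta(g) = h_{\ell(g)}$.

The sort $V$ carries its addition, its zero and the constant $e = (1,1,0)$. The
operation $\lambda \colon V \to B$ is the first coordinate. The operation $\gamma
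\colon G \to V$ sends $(l,a)$ to $(1,0,a)$ if $l = 1$ and to $(0,0,a)$ otherwise.

Call $(x,y) \in J \times B$ \emph{admissible} if $x \in \{h_1,w_1\}$, or if $x =
h_0$ and $y = 0$. Let $R$ be the set of triples $(x,y,v) \in J \times B \times V$
such that $(x,y)$ is admissible and $y v_2 = 0$. The last operations are the
three components of the projection $\pi \colon Z \to J \times B \times V$, and
the maps $f_0, f_1 \colon J \times B \times V \to Z$ given by
\[
 f_0(\xi) = (\xi,0), \qquad
 f_1(\xi) = \begin{cases} (\xi,0) & \text{if } \xi \in R,\\
 (\xi,1) & \text{otherwise.} \end{cases}
\]
Thus $R$ is defined by the equation $f_0(\xi) = f_1(\xi)$, and admissibility by a
Boolean equation in the observations. We use these equations to interpret both
notions in other algebras of the same type.

Let $\Delta_T$ consist of $\Sigma_0$ and the following universal Horn conditions,
which hold in $\alg{N}_T$.
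\begin{enumerate}
\item[(A1)] The sort $V$ is a vector space over $\F_2$, the map $\lambda$ turns
sums into symmetric differences, $\lambda(e) = 1$ and $\lambda(\gamma(g)) =
\ell_1(g)$. An element $g$ is determined by $\gamma(g)$ and its observations.
\item[(A2)] Both $\pi \circ f_0$ and $\pi \circ f_1$ are the identity.
\item[(A3)] If $R(x,y,v)$, then $(x,y)$ is admissible. If $(x,y)$ is admissible,
then $R(x,y,0)$, $R(x,y,\gamma(g))$ and $R(x,0,v)$.
\item[(A4)] If $R(x,y,v)$ and $R(x,y,v')$, then $R(x,y,v+v')$. If $R(x,y,v)$ and
$R(x,y',v)$, then $R(x,y \vee y',v)$.
\item[(A5)] If $R(x,y,v)$, the pair $(x',y')$ is admissible and $y' \leq y$, then
$R(x',y',v)$.
\item[(A6)] If $R(x,y,e)$, then $y = 0$.
\end{enumerate}

Let $\A$ be a Boolean model of $\Delta_T$. In this section a \emph{key} is an
element $x \in J_\A$ with all its values in $\{h_0,h_1,w_1\}$. Its \emph{scope}
is the set of points where it differs from $h_0$. So $(x,y)$ is admissible
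exactly when $x$ is a key whose scope contains $y$. A \emph{solution} is a
continuous linear form $\beta \colon V_\A \to \F_2$ that vanishes on
$\gamma(G_\A)$ and satisfies $\beta(e) = 1$.

\begin{lemma}\label{lem:solution}
Let $\A$ be a Boolean model of $\Delta_T$.
\begin{enumerate}
\item There is a solution if some key has nonempty scope, or if some point lies
in the support of no $\ell(g)$ with $g \in G_\A$.
\item There is a solution if and only if $\A \in \Q_\tau(\alg{N}_T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A compact totally disconnected group is profinite. So if $I$ is a closed subspace
of $V_\A$ and $v \notin I$, some continuous linear form vanishes on $I$ and takes
the value $1$ at $v$. The same holds for two vectors outside $I$ at once, since
one of the two forms or their sum will do.

(1) Let $p$ lie in the scope of a key $x$, and put
\[
 I_p := \{v \in V_\A \mid R(x,\{p\},v)\}.
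\]
This set is closed, as the solution set of an equation. By (A3), (A4) and (A6) it
is a subspace that contains $\gamma(G_\A)$ and omits $e$. Hence there is a
solution vanishing on $I_p$. By (A5), the set $I_p$ does not depend on $x$. If
instead $p$ lies in no support, then $v \mapsto \lambda(v)(p)$ is a solution by
(A1).

(2) If $h \colon \A \to \alg{N}_T$ is a continuous homomorphism, then $v \mapsto
h(v)_2$ is a solution. Conversely, assume that a solution exists. Let $p$ be any
point. Choose a solution $\beta$, vanishing on $I_p$ if $p$ lies in the scope of a
key. Choose also a continuous linear form $\nu$ with $\nu(e) = 0$. Define $h$ as
evaluation at $p$ on $B_\A$ and $J_\A$, and put
\[
 h(v) := \bigl(\lambda(v)(p), \beta(v), \nu(v)\bigr), \qquad
 h(g) := \bigl(\ell(g)(p), \nu(\gamma(g))\bigr).
\]
By Lemma~\ref{lem:points} and (A1), the map $h$ preserves all operations that do
not involve $Z$. It also preserves $R$. Indeed, if $R(x,y,v)$, then $(x,y)$ is
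admissible by (A3). If moreover $p \in y$, then $v \in I_p$ by (A5), and
$\beta(v) = 0$.

On the closed set $Z' := \operatorname{im} f_0 \cup \operatorname{im} f_1$ define
$\psi(f_0(\xi)) := 0$, and let $\psi(f_1(\xi))$ be $0$ if $h(\xi) \in R$ and $1$
otherwise. By (A2), an equality $f_0(\xi) = f_1(\xi')$ forces $\xi = \xi'$ and
$R(\xi)$, so $\psi$ is well defined. It is continuous on each of the two closed
images, hence on $Z'$. As $Z_\A$ is a Boolean space, $\psi$ extends to a
continuous map $Z_\A \to \{0,1\}$, and we may prescribe its values at finitely
many elements outside $Z'$. Setting $h(z) := (h(\pi(z)), \psi(z))$ completes $h$
to a continuous homomorphism.

It remains to show that these homomorphisms separate elements. Varying $p$
separates $B_\A$ and $J_\A$. The vector $e$ is detected by $\beta$, and every
other nonzero vector by a suitable $\nu$. So $V_\A$ is separated, and then $G_\A$
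is separated by (A1).

Let $z \neq z'$ in $Z_\A$. We may assume that $\pi(z) = \pi(z') = \xi$, say $\xi =
(x,y,v)$. If $z$ or $z'$ lies outside $Z'$, a suitable $\psi$ separates them.
Otherwise $\{z,z'\} = \{f_0(\xi), f_1(\xi)\}$, so $R(\xi)$ fails and we need $h$
with $h(\xi) \notin R$. If $(x,y)$ is not admissible, a suitable $p$ achieves
this. If it is admissible, then $v \notin I_p$ for some $p \in y$. For otherwise
(A3) and (A4) would give $R(x,y',v)$ for all finite $y' \subseteq y$, and so
$R(x,y,v)$, because $R$ is closed. For this $p$ we choose $\beta$ vanishing on
$I_p$ with $\beta(e) = \beta(v) = 1$. Then $h(\xi) \notin R$.
\end{proof}

The symbols $h_i$ serve to make all finite models well behaved, whatever the
machine does.

\begin{proposition}\label{prop:basis}
For every $T$, the set $\Delta_T$ is a finite basis for $\alg{N}_T$.
\end{proposition}
\begin{proof}
Take finitely many elements of a model, including one of sort $G$, and add the
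components of $\pi(z)$ for those of sort $Z$. Let $G'$ be the set of chosen
elements of sort $G$. Let $V'$ be spanned by the chosen vectors, $e$ and
$\gamma(G')$. Let $B'$ be generated by $\lambda(V')$ and the observations of the
chosen elements, and let $J'$ consist of the elements of sort $J$ whose
observations lie in $B'$. In sort $Z$ take the chosen elements and the images of
$J' \times B' \times V'$ under $f_0$ and $f_1$. By Lemma~\ref{lem:finite} and
(A2), this is a finite subalgebra. It therefore suffices to show that every
finite model $\A$ lies in $\Q(\alg{N}_T)$.

By Lemma~\ref{lem:solution}, we may assume that the supports cover $X$, and it is
enough to find a key with nonempty scope. Consider the elements of $J_\A$ with
values in the chain $h_0 < h_1 < h_2$, other than the constant $h_0$. Some
$\eta(g)$ is one of them. Let $x$ be a minimal one. If $x(p) = h_2$, choose $g$
with $\ell(g)(p) = 1$. Then $\min(x, \eta(g))$ takes the value $h_1$ at $p$ and
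is smaller than $x$, a contradiction. So $x$ is a key with nonempty scope.
\end{proof}

\subsection{Undecidability}

To exclude all first-order axiomatizations at once we put two topologies on one
algebra, a technique of \cite{CDJP}. They are related through a non-principal
ultrafilter, which also supplies the discontinuous homomorphism of
\cite[Example~4.2]{Teheux}.

\begin{theorem}\label{thm:algebras}
From a two-counter machine $T$ one can compute a finite one-sorted algebra
$\alg{M}$ and a finite basis for it, with the following properties.
\begin{enumerate}
\item If $T$ is unbounded, then $\alg{M}$ is standard.
\item If $T$ is bounded, then there are two Boolean structures that are
isomorphic as abstract algebras, and of which exactly one belongs to
$\Q_\tau(\alg{M})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alg{M} := (\alg{N}_T)^\times$. By Lemma~\ref{lem:sorts} and
Proposition~\ref{prop:basis}, we have the basis, and it suffices to prove (1) and
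(2) for $\alg{N}_T$.

(1) Let $\A$ be a Boolean model of $\Delta_T$. By Lemma~\ref{lem:solution} we may
assume that the supports cover $X$. Let $X' \subseteq X$ be finite and nonempty.
The restrictions to $X'$ of the elements of $J_\A$ form a set that is stable for
the restrictions of the maps $\ell(g)$. By Lemma~\ref{lem:counter}(1), this set
contains $w_{X'}$. Since $J_\A$ is closed, it contains $w_X$, which is a key with
scope $X$. Lemma~\ref{lem:solution} gives $\A \in \Q_\tau(\alg{N}_T)$.

(2) Let $n$ exceed all counter values of the run, and let $W$ be the set of
Lemma~\ref{lem:counter}(2) for $\{0, \dots, n-1\}$. We define two Boolean models
$\A_0$ and $\A_1$, with set of points $\N$, that differ only in the constant $e$.
We write $\A$ for either of them.

Let $B_\A = \Pow(\N)$, identified with $\F_2^\N$, and let $G_\A = \N \cup
\{\infty\}$ be the one-point compactification of $\N$. For $i \in G_\A$, let
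$\ell(i)(p)$ be $0$, $1$ or $2$ according as $p < i$, $p = i$ or $p > i$. Let
\[
 V_\A := \F_2^\N \times \F_2, \qquad \lambda(U,a) := U, \qquad
 \gamma(i) := (\{i\},0), \qquad \gamma(\infty) := (\emptyset,0).
\]
The maps $\ell$ and $\gamma$ are continuous. In $\A_a$ we put $e := (\N,a)$.

Let $J_\A$ be the union of $\eta(G_\A)$ and the set of $x \in J^\N$ whose
restriction to $\{0, \dots, n-1\}$ lies in $W$. This set is closed in $J^\N$. To
see that it is closed under the operations, note that $\min(\eta(i), \eta(j)) =
\eta(\max(i,j))$. Every other application of $\min$ takes the value $\bot$ at a
point smaller than $n$. So does every application of $\fin_i$, $\zero$ or $\step$
with an argument in $\eta(G_\A)$. Lemma~\ref{lem:counter}(2) covers the remaining
cases.

Each $\eta(i)$ with $i$ finite takes the value $h_2$, and each member of $W$
takes a value outside $\{h_0,h_1,w_1\}$. So the only key is $\eta(\infty)$, and
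its scope is empty. Let $Z_\A$ be the space obtained by gluing two copies of
$J_\A \times B_\A \times V_\A$ along the closed set
\[
 R_\A := \{\eta(\infty)\} \times \{\emptyset\} \times V_\A.
\]
Let $f_0$ and $f_1$ be the inclusions of the copies, and $\pi$ the folding map.
The space $Z_\A$ is compact, and clopen sets separate its elements. Those with
different images under $\pi$ are separated through $\pi$. For $\xi \notin R_\A$,
the image under $f_0$ of a clopen neighbourhood of $\xi$ that misses $R_\A$
separates $f_0(\xi)$ from $f_1(\xi)$. Conditions (A1) and (A2) hold by
construction, and (A3)--(A6) hold because $(\eta(\infty),\emptyset)$ is the only
admissible pair. Hence $\A_0$ and $\A_1$ are Boolean models of $\Delta_T$.

In $\A_1$ the form $(U,a) \mapsto a$ is a solution. In $\A_0$ there is none,
since $e$ is the limit of the sums $\gamma(0) + \dots + \gamma(i)$. By
Lemma~\ref{lem:solution}, only $\A_1$ lies in $\Q_\tau(\alg{N}_T)$.

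Finally, let $u \colon \Pow(\N) \to \F_2$ be the characteristic function of a
non-principal ultrafilter. It is linear, vanishes on finite sets and satisfies
$u(\N) = 1$. The linear bijection $(U,a) \mapsto (U, a + u(U))$ preserves
$\lambda$, fixes each $\gamma(i)$ and sends $(\N,0)$ to $(\N,1)$. Together with
the identity on $B_\A$, $J_\A$ and $G_\A$ it preserves $R_\A$, and so induces a
bijection of $Z_\A$. These maps form an isomorphism of abstract algebras from
$\A_0$ onto $\A_1$.
\end{proof}

\begin{corollary}\label{cor:algebras}
No algorithm decides whether a finite algebra $\alg{M}$ is standard, and none
decides whether $\Q_\tau(\alg{M})$ is first-order axiomatizable. Both statements
remain true when a finite basis for $\alg{M}$ is part of the input.
\end{corollary}
\begin{proof}
Both properties hold in case (1) of Theorem~\ref{thm:algebras}. Both fail in case
(2), because isomorphic algebras satisfy the same sentences. An algorithm for
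either would decide boundedness.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

A complete list of axioms for $\Q(\alg{M})$ does not let us compute whether the
same axioms describe $\Q_\tau(\alg{M})$. Effective criteria for standardness must
therefore be confined to special classes, or be sufficient conditions only. We
mention three directions that our constructions leave open.

\bigskip

\paragraph{\bfseries The complexity for algebras}
Boundedness of counter machines is recursively enumerable and undecidable. By
Theorem~\ref{thm:algebras}, the standard finite algebras are therefore not
recursively enumerable. This is far below the upper bound of
Proposition~\ref{prop:upper}. We do not know how to replace the partial
operations $\delta$ and $\rho$ of Section~\ref{sec:structures} by total ones.

\begin{question}
Is the set of standard finite algebras arithmetical, or is it also
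$\Pi^1_1$-complete?
\end{question}

\bigskip

\paragraph{\bfseries Algebras with a median term}
Expansions of median algebras are proposed for study in \cite[\S8]{Teheux}. The
algebras of Theorem~\ref{thm:algebras} have no majority term, since no operation
of $\alg{N}_T$ takes its values in the sort $G$.

\begin{question}
Is standardness decidable for finite expansions of median algebras, and in
particular for finite distributive lattices with additional operations?
\end{question}

\bigskip

\paragraph{\bfseries Alter egos}
Theorem~\ref{thm:complete} ranges over all finite structures. The structures met
in practice are usually produced from an algebra by a duality theorem, as the two
element bounded poc set is.

\begin{question}
Is standardness decidable for the alter egos that yield a strong duality on the
quasivariety generated by a finite algebra with a near-unanimity term?
\end{question}

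\end{document}
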